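\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\mB}{\mathcal B}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mH}{\mathcal H}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mR}{\mathcal R}
\newcommand{\mS}{\mathcal S}
\newcommand{\mT}{\mathcal T}
\newcommand{\mY}{\mathcal Y}
\newcommand{\fb}{\mathfrak b}
\newcommand{\tN}{\widetilde N}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\conj}[1]{\overline{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\divv}{div}
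\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title[Block triangular systems in $L^p$]{The sharp $L^p$ range of BVPs for
block triangular elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Auscher, McIntosh and Mourgoglou solved three $L^2$ boundary value problems
for elliptic systems on $\R^{1+n}_+$ with block triangular, $t$-independent
coefficients. We find all $p\in(1,\infty)$ for which their theorems hold in
$L^p$, compatibly with energy solutions. For the Dirichlet and regularity
problems the range is $|\frac1p-\frac12|\le\frac1{2n}$. The Neumann problem is
well-posed in the same range, subject when $p>2$ to a $\dot W^{1,p}$ estimate
for the tangential operator. Triangular counterexamples show that neither
restriction can be removed. We also disprove the half of the Rellich inequality
which these authors left undecided.
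\end{abstract}

\maketitle

\section{Introduction}

This paper determines the admissible Lebesgue exponents in boundary value
problems for elliptic systems $\divv A(x)\nabla u=0$ on $\R^{1+n}_+$ with $A$
block triangular. The coefficients are complex and measurable, and no local
regularity of solutions is assumed.

Auscher, McIntosh and Mourgoglou \cite{AMM} proved that if $A$ is
lower-triangular, then the Neumann and Dirichlet problems for $A$ and the
regularity problem for $A^*$ are well-posed in $L^2$. Perturbation arguments
give exponents near $2$; see \cite{AS,AM2} and \cite[Section 7.2.5]{AA}.
Extrapolation goes further, but in one direction. Under De Giorgi type
conditions, Auscher and Mourgoglou \cite{AM1} lower the exponent in the Neumann
and regularity problems and raise it in the Dirichlet problem. Without such
conditions, Shen \cite{Sh2} showed in Lipschitz domains that $L^2$ solvability
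of the Dirichlet problem extends to $2<p<\frac{2n}{n-1}+\ep$. Much more is known
for block diagonal matrices from the work of Auscher and Egert \cite{AE}. There,
for instance, the Dirichlet problem is well-posed whenever
$|\frac1p-\frac12|\le\frac1n$. With no structure at all, the Neumann problem can
fail for every $p$, even for a real equation \cite{Mo}.

We show that the right condition for triangular matrices is
\begin{equation}\label{eq:range}
\Big|\frac1p-\frac12\Big|\le\frac1{2n}.
\end{equation}
For each lower-triangular $A$, the Dirichlet problem for $A$ and the regularity
problem for $A^*$ are well-posed on an open interval containing these exponents
(Theorems \ref{thm:dir} and \ref{thm:reg}). The interval is $(1,\infty)$ for all
systems when $n=1$, and for real equations in all dimensions. In the same
interval the Neumann problem is well-posed if $p\le2$. If $p>2$, it is well-posed
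in both half-spaces exactly when the tangential part of the operator satisfies a
$\dot W^{1,p}$ estimate (Theorem \ref{thm:neu}).

If \eqref{eq:range} fails, there are triangular counterexamples for all three
problems (Theorem \ref{thm:sharp}). In particular, the block diagonal ranges do
not carry over to triangular matrices. Finally, of the two Rellich inequalities
$$
\|\nabla_xu\|_2\lesssim\|\pd_{\nu_A}u\|_2,\qquad
\|\pd_{\nu_A}u\|_2\lesssim\|\nabla_xu\|_2
$$
on the boundary, the first is proved in \cite{AMM} for lower-triangular $A$. The
second is left undecided there and is not expected to hold. We show that it
fails, and that no other exponent saves it (Theorem \ref{thm:half}).

The positive results rest on \cite{AMM}, on the a priori estimates of
\cite{AS,AM2}, and on Shen's method \cite{Sh1,Sh2}, which reaches one side of
$p=2$ for each problem. The other side comes from triangularity: $\pd_t$ turns
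each problem into one that extrapolates in the opposite direction. Related uses
of $\pd_t$ in $L^2$ appear in \cite{AAM,MM}. The counterexamples start from a
variant of the planar examples of \cite{KKPT,KR}, and pass to higher dimensions
with homogeneous coefficients in the manner of \cite{DG,Fr}. The hardest case is
$p>\frac{2n}{n-1}$, where the planar solution cannot be transplanted directly.
Lemma \ref{lem:profile} deals with this.

\section{Notation}

Let $n,m\ge1$. We consider $H^1_{loc}$ solutions $u:\R^{1+n}_+\to\C^m$ of
$L_Au=-\divv A\nabla u=0$, and write $u(t)=u(t,\cdot)$ and $u_t=\pd_tu$. The
matrix
$$
A=\begin{bmatrix}a&b\\c&d\end{bmatrix}\in
L^\infty\big(\R^n;\mL(\C^m\oplus\C^{nm})\big)
$$
is always strictly accretive in the sense of \cite{AMM}: for some $\lambda>0$,
$$
\re\int_{\R^n}AF\cdot\conj F\ge\lambda\|F\|_2^2,\qquad
F=(g,\nabla_xf),\quad f,g\in C_0^\infty(\R^n;\C^m).
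$$
In particular $a^{-1}$ is bounded. We call $A$ \emph{lower-triangular} if $b=0$.
Changing the signs of $b$ and $c$ gives a matrix $A^\flat$. Under $t\mapsto-t$, a
problem for $A$ in the lower half-space becomes one for $A^\flat$ in the upper
half-space.

For a ball $B\subset\R^n$ of radius $r$, let $T(B)=(0,r)\times B$. With
$W(t,x)=(t/2,2t)\times B(x,t)$, set
$$
\tN F(x)=\sup_{t>0}\Big(\fint_{W(t,x)}|F|^2\Big)^{1/2},\qquad
SF(x)=\Big(\iint_{|x-y|<t}|F|^2\,\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.
$$
A covering argument and Fubini's theorem give, for $s=1,2$,
\begin{equation}\label{eq:elem}
\Big(\fint_{W(t,x)}|F|^2\Big)^{1/2}\lesssim t^{-n/p}\|\tN F\|_p,\qquad
\fint_{T(B)}|F|^s\lesssim\fint_{3B}(\tN F)^s.
\end{equation}
Throughout, $1<p<\infty$, and $\dot W^{-1,p}=\divv L^p$ is the dual of
$\dot W^{1,p'}$.

Let $\pd_{\nu_A}u=au_t+b\nabla_xu$ and $\nabla_Au=(\pd_{\nu_A}u,\nabla_xu)$.
Suppose that $\nabla u$ is integrable on bounded sets, as is the case when
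$\tN(\nabla u)\in L^p$. Then $u$ has a trace $u(0)$, and $\pd_{\nu_A}u(t)$ has a
distributional limit at $t=0$, given by
$\langle\pd_{\nu_A}u(0),\Phi(0)\rangle=-\iint A\nabla u\cdot\conj{\nabla\Phi}$.
Our three problems ask for a solution of $L_Au=0$ with the following properties.
\begin{itemize}
\item[$(D)_p$] $\|\tN u\|_p\lesssim\|f\|_p$, and
$\fint_{W(t,x)}|u-f(x)|\to0$ as $t\to0$ for a.e.\ $x$.
\item[$(R)_p$] $\|\tN(\nabla u)\|_p\lesssim\|\nabla_xf\|_p$, and $u(0)=f$.
\item[$(N)_p$] $\|\tN(\nabla u)\|_p\lesssim\|g\|_p$, and $\pd_{\nu_A}u(0)=g$.
\end{itemize}
\emph{Well-posed} always means compatibly well-posed. That is, a solution exists
for every datum; it is unique among solutions whose maximal function is in $L^p$
(modulo constants for $(N)_p$); and it is the energy solution whenever the datum
has one.

Let $\mM(d)$ be the set of $q\in[2,\infty)$ for which
\begin{equation}\label{eq:meyers}
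\|\nabla_xf\|_q\lesssim\|\divv d\nabla_xf\|_{\dot W^{-1,q}},\qquad
f\in\dot W^{1,2}(\R^n;\C^m).
\end{equation}
It contains some $[2,2+\ep)$ by Meyers' argument \cite{Me}. It equals
$[2,\infty)$ if $n=1$ or if $d$ is constant.

\section{Energy solutions}

An \emph{energy solution} is a solution with $\nabla u\in L^2(\R^{1+n}_+)$. There
is exactly one for each trace $f\in\dot H^{1/2}$. The formula
$\Lambda_Af=\pd_{\nu_A}u(0)$ defines an isomorphism
$\dot H^{1/2}\to\dot H^{-1/2}$, with $-\Lambda_A$ coercive and
$\Lambda_A^*=\Lambda_{A^*}$.

Let $\mS_0$ be the space of Schwartz functions whose Fourier transform has
compact support away from $0$. It is dense in every finite intersection of the
spaces $L^p$, $\dot W^{\pm1,p}$, $\dot H^{\pm1/2}$, which justifies our density and
duality arguments. In particular, once the estimate in one of the three problems
is known for energy solutions with data in $\mS_0$, only uniqueness remains to be
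proved. To see that the boundary condition in $(D)_p$ is met, note that the mean
of $|u(s,y)-f(y)|^2$ on $W(t,x)$ is at most $2tM(\int_0^\infty|u_t|^2dt)(x)$, where
$M$ is the Hardy--Littlewood operator. The maximal estimate then extends almost
everywhere convergence to all data.

We quote two theorems.

\begin{thm}[\cite{AS,AM2}]\label{thm:AS}
For every $A$ there is an open interval $I_A\subset(1,\infty)$ which contains all
$p\in(1,2]$ with $p\ge\frac{2n}{n+2}$, contains $(1,2]$ if $m=1$ and $A$ is real,
and is such that the following hold for $p\in I_A$.
\begin{enumerate}
\item Energy solutions of $L_Au=0$ satisfy
$\|\tN(\nabla u)\|_p\approx\|S(t\nabla u_t)\|_p\approx\|\nabla_Au(0)\|_p$.
If these norms are finite, then $\nabla_Au(t)\to\nabla_Au(0)$ in $L^p$ as $t\to0$.
\item Energy solutions of $L_{A^*}v=0$ satisfy, for some $\gamma\in\C^m$,
$$\|\tN(v-\gamma)\|_{p'}\lesssim\|S(t\nabla v)\|_{p'}\approx
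\|\nabla_{A^*}v(0)\|_{\dot W^{-1,p'}}.$$
\item $\nabla_x(\Lambda_A+\Lambda_{A^\flat})^{-1}$ is bounded on $L^p$.
\item If energy solutions satisfy the estimate in $(N)_p$ or in $(R)_p$, then that
problem is well-posed.
\end{enumerate}
\end{thm}

For (1) and (2), see \cite[Theorems 1.1, 1.2]{AS} and
\cite[Corollaries 1.2, 1.4]{AM2}. Item (3) is the bound of \cite{AS} for the
tangential gradient of the single layer potential on the boundary, and (4) is
\cite[Theorem 1.8]{AM2}. One inequality in (1) holds for all $p\in(1,\infty)$
(see \cite{KP} and \cite[Section 1]{AS}):
\begin{equation}\label{eq:KP}
\|\nabla_Au(0)\|_p\lesssim\|\tN(\nabla u)\|_p.
\end{equation}

\begin{thm}[{\cite[Section 6]{AMM}}]\label{thm:AMM}
If $A$ is lower-triangular and $f\in\dot H^{1/2}$, then
$\|\nabla_xf\|_2\lesssim\|\Lambda_Af\|_2$ and
$\|\Lambda_{A^*}f\|_2\lesssim\|\nabla_xf\|_2$.
\end{thm}

We also need some standard local estimates. Since $\pd_t$ preserves solutions,
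Caccioppoli's inequality shows that any solution $v$ is smooth in $t>0$ with
values in $H^1_{loc}(\R^n)$, and that
$$
\fint_{B(x,t/2)}\big(|v(t)|^2+t^2|\nabla v(t)|^2\big)\lesssim\fint_{W(t,x)}|v|^2,
\qquad
\fint_{B(x,t/2)}|\nabla v(t)|^2\lesssim\fint_{W(t,x)}|\nabla v|^2.
$$
Thus, if $F$ is $v$ or $\nabla v$ and $\tN F\in L^p$, the slices $F(t)$, $0<t<1$,
are bounded in $L^p$ when $p\le2$ and in $L^2_{loc}$ when $p\ge2$. With
\eqref{eq:elem} we also obtain
\begin{equation}\label{eq:slice}
\|v(t)\|_2+t\|\nabla v(t)\|_2\lesssim t^{n/2-n/p}\|\tN v\|_p,\qquad p\le2.
\end{equation}

A \emph{null solution} in $T(B)$ is a solution in $H^1(T(B))$ whose trace vanishes
on $B$, or whose conormal derivative vanishes on $B$.

\begin{lem}\label{lem:local}
For every $A$ there is $\mu>0$ such that null solutions in $T(B)$, with $B$ of
radius $r$, satisfy
$$
\iint_{T(\delta B)}|\nabla u|^2\lesssim\delta^\mu\iint_{T(B)}|\nabla u|^2
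\quad(0<\delta\le1),\qquad
r\iint_{T(\frac34B)}|\nabla u|^2\lesssim\iint_{T(B)}t|\nabla u|^2.
$$
If $m=1$ and $A$ is real, one can take $\mu>n-1$.
\end{lem}

\begin{proof}
Caccioppoli's inequality holds up to $B$ for both kinds of null solutions, as
accretivity can be applied for each fixed $t$. By the Sobolev--Poincar\'e
inequality, the even extension of $|\nabla u|$ satisfies a weak reverse H\"older
inequality from some exponent below $2$ to the exponent $2$. Gehring's lemma
\cite[Chapter V]{Gi} raises the upper exponent, and H\"older's inequality then gives
the first estimate. The lower exponent can be replaced by any positive number
\cite{IN}. Hence
$$
\fint_{T(\frac34B)}|\nabla u|^2\lesssim\Big(\fint_{T(B)}|\nabla u|^{1/2}\Big)^4
\le\Big(\fint_{T(B)}t^{-1/3}\Big)^3\fint_{T(B)}t|\nabla u|^2,
$$
which is the second estimate. For a real equation, reflect $u$ oddly or evenly
and apply De Giorgi's theorem.
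\end{proof}

\section{The extrapolation lemma}

In this section and the next, $A$ is lower-triangular. Choose $\mu$ in Lemma
\ref{lem:local} valid for $A$, $A^\flat$ and their adjoints. Let $q_0$ be the
supremum of those $q>2$ such that
\begin{equation}\label{eq:q0}
(q-2)(n-1-\mu)<2
\end{equation}
and $q'$ lies in the intervals of Theorem \ref{thm:AS} for these four matrices.
Then $q_0>\frac{2n}{n-1}$ if $n\ge2$. Also $q_0=\infty$ if $n=1$, or if $m=1$ and
$A$ is real. In all cases, \emph{the interval $(q_0',q_0)$ contains every
$p\in(1,\infty)$ which satisfies \eqref{eq:range}.}

By Theorem \ref{thm:AMM} and duality, $\Lambda_A$ extends to a bounded map
$L^2\to\dot W^{-1,2}$, and $\mR_A=\nabla_x\Lambda_A^{-1}$ and its adjoint
$-\Lambda_{A^*}^{-1}\divv$ extend to bounded maps on $L^2$. For
$f\in L^2\cap\dot H^{1/2}$, let $Pf$ be the energy solution for $L_A$ with trace
$f$. For $h\in L^2$ with $\divv h\in\dot H^{-1/2}$, let $Qh$ be the energy solution
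for $L_{A^*}$ with conormal derivative $\divv h$ and trace in $L^2$. By Theorem
\ref{thm:AS}\,(2), the estimates
\begin{equation}\label{eq:PQ}
\|\tN Pf\|_q+\|S(t\nabla Pf)\|_q\lesssim\|f\|_q,\qquad
\|\tN Qh\|_q+\|S(t\nabla Qh)\|_q\lesssim\|h\|_q
\end{equation}
hold for $q=2$. We use them to extend $P$ and $Q$ to $L^2$.

\begin{lem}\label{lem:extra}
Let $2\le q<q_0$. Then \eqref{eq:PQ} holds for $f,h\in L^2\cap L^q$, and
$$
\|\Lambda_Af\|_{\dot W^{-1,q}}\lesssim\|f\|_q,\qquad
\|\Lambda_{A^*}^{-1}\divv h\|_q\lesssim\|h\|_q.
$$
\end{lem}

\begin{proof}
By Theorem \ref{thm:AS}\,(2) and density, it suffices to bound the square
functions. The constant $\gamma$ there is zero because $\tN Pf,\tN Qh\in L^2$. Let
$u=Pf$ or $u=Qf$, and set
$$
Gf(x)^2=\iint_{\R^{1+n}_+}\Big(1+\frac{|x-y|}t\Big)^{-n-1}t^{1-n}
|\nabla u(t,y)|^2\,dy\,dt.
$$
The operator $G$ is sublinear and bounded on $L^2$, and $S(t\nabla u)\lesssim Gf$.
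By \cite[Theorem 3.1]{Sh1}, such an operator is bounded on $L^s$ for $2<s<q$ if
\begin{equation}\label{eq:RH}
\Big(\fint_B(Gf)^q\Big)^{1/q}\lesssim\Big(\fint_{4B}(Gf)^2\Big)^{1/2}
\end{equation}
for all balls $B$ and all bounded, compactly supported $f$ vanishing on $5B$. So
it is enough to prove \eqref{eq:RH} for every $q\in(2,q_0)$. By scaling and
mollification, we may assume that $B$ has radius $1$ and that $f\in C_0^\infty$
vanishes on $4B$. Then $u$ is a null solution in $T(4B)$, and Lemma
\ref{lem:local} gives
$$
E:=\iint_{T(3B)}|\nabla u|^2\lesssim\iint_{T(4B)}t|\nabla u|^2
\lesssim\int_{4B}(Gf)^2.
$$
If $x,x'\in B$ and $(t,y)\notin T(2B)$, then $t+|x-y|\approx t+|x'-y|$. Thus the
contribution of the complement of $T(2B)$ to $Gf(x)^2$ is $\lesssim\inf_B(Gf)^2$.
For $j\ge0$, let $g_j(x)$ be the contribution of $(2^{-j},2^{1-j})\times2B$.
Fubini's theorem gives $\|g_j\|_1\lesssim2^{-j}E$. Covering $2B$ by balls of radius
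$2^{1-j}$ with bounded overlap and using Lemma \ref{lem:local}, we get
$\|g_j\|_\infty\lesssim2^{j(n-1-\mu)}E$. Hence
$$
\|g_j\|_{q/2}\lesssim2^{-j[2-(q-2)(n-1-\mu)]/q}E.
$$
This is summable by \eqref{eq:q0}, and \eqref{eq:RH} follows.
\end{proof}

The same exponents allow a Liouville theorem.

\begin{lem}\label{lem:liouville}
Let $2\le q<q_0$, $\tN v\in L^q$ and $\ep_j\downarrow0$. Then $v=0$ in each of the
following cases.
\begin{enumerate}
\item $L_Av=0$, and $v(\ep_j)\to0$ weakly in $L^2_{loc}$.
\item $L_{A^*}v=0$, and $\pd_{\nu_{A^*}}v(\ep_j)=\divv h_j$ with $h_j\to0$ weakly in
$L^2_{loc}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B=B(0,R)$ and let $\zeta\in C_0^\infty$ equal $1$ on $2B$. Define $v_j$ to be
$v(\ep_j+\cdot)-P(\zeta v(\ep_j))$ in case (1), and $v(\ep_j+\cdot)-Q(\zeta h_j)$ in
case (2). We have $\zeta v(\ep_j)\in H^1$ and
$\divv(\zeta h_j)\in L^2\cap\dot W^{-1,2}\subset\dot H^{-1/2}$, so $v_j$ is a null
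solution in $T(2B)$. By \eqref{eq:elem}, $v$ is square integrable on bounded sets,
and $P,Q$ are bounded from $L^2$ to $L^2(T(2B))$. Hence $v_j\to v$ weakly in
$L^2(T(2B))$, and by Caccioppoli's inequality weakly in $H^1(T(B))$. Thus $v$ is a
null solution in $T(B)$ for every $R$. For fixed $r<R$, Lemma \ref{lem:local} and
\eqref{eq:elem} give
$$
\iint_{T(B(0,r))}|\nabla v|^2\lesssim r^\mu R^{-\mu-2}\iint_{T(2B)}|v|^2
\lesssim r^\mu R^{n-1-\mu-2n/q}\|\tN v\|_q^2.
$$
By \eqref{eq:q0}, $q(n-1-\mu)<2(n-\mu)$, so the power of $R$ is negative. Therefore
$v$ is constant, hence zero.
\end{proof}

\section{Block triangular matrices}

The next lemma lets us cross the exponent $2$.

\begin{lem}\label{lem:dt}
\begin{enumerate}
\item If $u$ is an energy solution for $L_A$ with $\pd_{\nu_A}u(0)=g\in L^2$, then
$u_t=P(a^{-1}g)$.
\item If $w$ is an energy solution for $L_{A^*}$ with trace $f$, and
$\nabla_xf\in L^2$, then $w_t=-Q(d^*\nabla_xf)$.
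\item For $\phi\in L^2$, we have $\Lambda_A\phi=-\divv\big(c\phi+d\,\mR_A(a\phi)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Theorems \ref{thm:AMM} and \ref{thm:AS}\,(1), $\tN(\nabla u)$ and $\tN(\nabla w)$
are in $L^2$, and $\nabla u(\ep)$, $\nabla w(\ep)$ converge in $L^2$ as $\ep\to0$. By
\eqref{eq:slice}, $u_t(\ep+\cdot)$ and $w_t(\ep+\cdot)$ are energy solutions with
traces in $L^2$. The equations for $u$ and $w$ read
$$
\pd_{\nu_A}u_t=-\divv_x(cu_t+d\nabla_xu),\qquad
\pd_{\nu_{A^*}}w_t=-\divv_x(d^*\nabla_xw).
$$
Thus $u_t(\ep+\cdot)=P(u_t(\ep))$, $w_t(\ep+\cdot)=-Q(d^*\nabla_xw(\ep))$ and
$\Lambda_Au_t(\ep)=-\divv(cu_t+d\nabla_xu)(\ep)$. Let $\ep\to0$ and use
$\pd_{\nu_A}u=au_t$. This proves (1), (2), and (3) for $\phi=a^{-1}g$. Such $\phi$
are dense in $L^2$.
\end{proof}

As in \cite{KP}, an energy solution $u$ with trace $f$, for any matrix, satisfies
\begin{equation}\label{eq:point}
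\tN(\nabla u)\lesssim M(\tN u_t)+M(\nabla_xf).
\end{equation}
Indeed, let $B=B(x,4t)$ and $\gamma=\fint_Bf$. The interior Caccioppoli and reverse
H\"older inequalities bound $(\fint_{W(t,x)}|\nabla u|^2)^{1/2}$ by a multiple of
$$
\frac1t\fint_{T(B)}|u-\gamma|\lesssim\fint_{T(B)}|u_t|+\frac1t\fint_B|f-\gamma|.
$$
Now apply \eqref{eq:elem} and Poincar\'e's inequality.

\begin{thm}\label{thm:neu}
Let $A$ be lower-triangular and $q_0'<p<q_0$. If $p\le2$ or $p\in\mM(d)$, then
$(N)_p$ is well-posed for $A$ and for $A^\flat$. Conversely, if $p>2$ and $(N)_p$ is
well-posed for both matrices, then $p\in\mM(d)$.
\end{thm}

\begin{proof}
For the first assertion it suffices to consider $A$. If $p\le2$, Lemma
\ref{lem:extra} with $q=p'$ and duality show that $\mR_A$ is bounded on $L^p$.
Items (1) and (4) of Theorem \ref{thm:AS} give the result.

Let $p>2$ belong to $\mM(d)$, and let $u$ be the energy solution with Neumann datum
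$g\in\mS_0$. Put $\phi=a^{-1}g$. Lemmas \ref{lem:dt} and \ref{lem:extra} give
$\|\tN u_t\|_p\lesssim\|g\|_p$ and, with \eqref{eq:meyers},
$$
\|\nabla_xu(0)\|_p\lesssim\|\Lambda_A\phi+\divv(c\phi)\|_{\dot W^{-1,p}}
\lesssim\|g\|_p.
$$
The required estimate follows from \eqref{eq:point}. For uniqueness, suppose that
$\tN(\nabla u)\in L^p$ and $\pd_{\nu_A}u(0)=0$. Then $au_t(\ep)$ is bounded in
$L^2_{loc}$ and tends to $0$ in distributions, so $u_t(\ep)\to0$ weakly in
$L^2_{loc}$. By Lemma \ref{lem:liouville}\,(1), $u_t=0$. Hence $u=f(x)$ with
$f\in\dot W^{1,p}$ and $\divv d\nabla_xf=0$. Since \eqref{eq:meyers} extends from
$\mS_0$ to $\dot W^{1,p}$, $f$ is constant.

For the converse, \eqref{eq:KP} shows that $\mR_A$ and $\mR_{A^\flat}$ are bounded on
$L^p$. Given $h\in\mS_0$, let $\phi=(\Lambda_A+\Lambda_{A^\flat})^{-1}\divv h$. By
Theorem \ref{thm:AS}\,(3) for $A^*$ and duality, $\phi\in L^2$ and
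$\|\phi\|_p\lesssim\|h\|_p$. Add the identities of Lemma \ref{lem:dt}\,(3) for $A$
and $A^\flat$. The terms containing $c$ cancel, and
$$
\divv h=-\divv d\,(\mR_A+\mR_{A^\flat})(a\phi).
$$
So the solution $f\in\dot W^{1,2}$ of $-\divv d\nabla_xf=\divv h$ satisfies
$\|\nabla_xf\|_p\lesssim\|h\|_p$. By density this is \eqref{eq:meyers}.
\end{proof}

\begin{thm}\label{thm:reg}
Let $A$ be lower-triangular and $q_0'<p<q_0$. Then $(R)_p$ is well-posed for the
upper-triangular matrix $A^*$.
\end{thm}

\begin{proof}
If $p\le2$, Lemma \ref{lem:extra} and duality give
$\|\Lambda_{A^*}f\|_p\lesssim\|\nabla_xf\|_p$, and items (1) and (4) of Theorem
\ref{thm:AS} apply. If $p>2$, the energy solution $w$ with trace $f\in\mS_0$
satisfies $\|\tN w_t\|_p\lesssim\|\nabla_xf\|_p$ by Lemmas \ref{lem:dt}\,(2) and
\ref{lem:extra}. The estimate follows from \eqref{eq:point}. For uniqueness, suppose
that $\tN(\nabla w)\in L^p$ and $w(0)=0$. Then $\nabla_xw(\ep)\to0$ weakly in
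$L^2_{loc}$. Lemma \ref{lem:liouville}\,(2) with $h_j=-d^*\nabla_xw(\ep_j)$ gives
$w_t=0$, so $w=0$.
\end{proof}

\begin{thm}\label{thm:dir}
Let $A$ be lower-triangular and $q_0'<p<q_0$. Then $(D)_p$ is well-posed for $A$,
and the solution also satisfies $\|S(t\nabla u)\|_p\lesssim\|f\|_p$.
\end{thm}

\begin{proof}
For $p\ge2$ the estimates are in Lemma \ref{lem:extra}. For $p<2$, Lemma
\ref{lem:dt}\,(1) and Theorems \ref{thm:neu} and \ref{thm:AS}\,(1) give them for $Pf$
when $af\in\mS_0$, hence for all $f\in L^2\cap L^p$.

Let $v$ be a solution with datum $0$ and $\tN v\in L^p$. By dominated convergence,
$\fint_{W(t,\cdot)}|v|\to0$ in $L^1_{loc}$. So $v(\ep_j)\to0$ in $L^1_{loc}$ for some
sequence $\ep_j\downarrow0$. If $p\ge2$, Lemma \ref{lem:liouville}\,(1) gives $v=0$.
If $p<2$, then $v(\ep_j)\to0$ weakly in $L^p$, and \eqref{eq:slice} shows that
$v(\ep_j+\cdot)=P(v(\ep_j))$. As $P$ is bounded from $L^p$ to
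$L^2_{loc}(\R^{1+n}_+)$, again $v=0$.
\end{proof}

\begin{rem}
For a real equation, solvability of $(D)_p$ for all $p>1$ is also a classical
consequence of comparing the Green function with the adjoint solution $t$. That
argument uses the maximum principle and does not apply to systems.
\end{rem}

\section{Homogeneous solutions}

Let $n\ge2$ and $\kappa=\frac{n-1}2$. Write $x=r\omega$, with $\omega$ in the unit
sphere $\Sp$. We construct solutions from a model on the quadrant $t,r>0$. The model
consists of a constant $m_0\times m_0$ matrix $J$ and a constant block matrix
$M_0=\left[\begin{smallmatrix}a_0&0\\c_0&d_0\end{smallmatrix}\right]$ of size $2m_0$
with positive definite Hermitian part. Put $\mG=\pd_r-J/r$. We call
$\psi(t,r)\in\C^{m_0}$ a \emph{profile} if $\psi_t$, $\psi_r$, $\psi/r$ belong to
$L^2_{loc}((0,\infty)\times[0,\infty))$ and
\begin{equation}\label{eq:model}
\iint M_0(\psi_t,\mG\psi)\cdot\conj{(\varphi_t,\mG\varphi)}\,dr\,dt=0,\qquad
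\varphi\in C_0^\infty((0,\infty)^2).
\end{equation}

\begin{lem}\label{lem:lift}
Assume either that
\begin{enumerate}
\item $J$ is Hermitian and $2J-I$ is invertible, or that
\item the spectrum of $J$ is contained in $\{\kappa+1,-\kappa-1\}$.
\end{enumerate}
Then there are a lower-triangular $A$, smooth and homogeneous of degree $0$ on
$\R^n\setminus\{0\}$, and a smooth map $\mY:\Sp\to\mL(\C^{m_0},\C^m)$, with
$\mY(\omega)$ injective for a.e.\ $\omega$, such that
$$U(t,x)=r^{-\kappa}\mY(\omega)\psi(t,r)$$
solves $L_AU=0$ for every profile $\psi$. In case (1), $m=m_0$. In case (2),
$\mM(d)=[2,\infty)$.
\end{lem}

\begin{proof}
The functions $U$ and $\nabla U$ are locally square integrable across the axis
$x=0$, which has zero capacity. So it suffices to use test functions $v$ supported
away from the axis.

(1) Let $E=2J-I$. We add to the integrand in \eqref{eq:model} a small positive
multiple of
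$$
\pd_r\Big(\frac{E\psi\cdot\conj\varphi}r\Big)=E\mG\psi\cdot\frac{\conj\varphi}r
+\frac{E\psi}r\cdot\conj{\mG\varphi}+\frac{E\psi}r\cdot\frac{\conj{E\varphi}}r .
$$
The integral does not change. The integrand becomes $M_1D\psi\cdot\conj{D\varphi}$,
where $D\psi=(\psi_t,\psi_r,\psi/r)$, and $M_1$ has positive definite Hermitian part
and first block row $(a_0,0,0)$.

Let $Y=\omega_1+i\omega_2$ and $X=-i(x_1\pd_2-x_2\pd_1)$. Then $X$ is symmetric on
$L^2(\Sp)$, $XY=Y$ and $-\Delta_\Sp Y=(n-1)Y$. Put
$\mE u=(u_t,u_r+\kappa Xu/r,Xu/r)$ and define $A$ by
$$
A\nabla u\cdot\conj{\nabla v}=M_1\mE u\cdot\conj{\mE v}+\frac\delta{r^2}
\big(\nabla_\omega u\cdot\conj{\nabla_\omega v}-(n-1)Xu\cdot\conj{Xv}\big).
$$
It is lower-triangular, and pointwise strictly accretive for small $\delta>0$. Take
$\mY=YI$ and $\varphi=r^\kappa\int_\Sp v\conj Y$. Then $\mE U=r^{-\kappa}YD\psi$ and
$\int_\Sp(\mE v)\conj Y=r^{-\kappa}D\varphi$. For $u=U$, the term containing $\delta$
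has integral zero over $\Sp$. Since $dx=r^{2\kappa}dr\,d\omega$,
$$
\iint A\nabla U\cdot\conj{\nabla v}\,dx\,dt
=\iint M_1D\psi\cdot\conj{D\varphi}\,dr\,dt=0.
$$

(2) After a change of basis, which replaces $M_0$ by a congruent matrix of the same
form, $J$ is lower triangular. Let $\mathrm{Cl}$ be the complex Clifford algebra
with $e_ie_j+e_je_i=-2\delta_{ij}$ and its usual inner product, and identify $\omega$
with $\sum\omega_je_j$. The Dirac operator is
$$
\sum_je_j\pd_j=\omega\Big(\pd_r+\frac\Gamma r\Big),\qquad
\Gamma=-\sum_{i<j}e_ie_j(x_i\pd_j-x_j\pd_i),
$$
and $\Gamma$ is symmetric on $L^2(\Sp)$. Let $Y=\omega_1e_2+\omega_2e_1$. The Dirac
operator maps $rY$ to $0$ and $r^2\omega Y$ to $-(n+2)rY$. Hence $\Gamma Y=-Y$ and
$\Gamma(\omega Y)=n\omega Y$.

The entries of $\gamma=\diag(\kappa-J_{ll})$ are $-1$ or $n$. Let $\Omega_l$ be left
multiplication by $1$ or by $\omega$ accordingly, and let $\Omega=\diag(\Omega_l)$,
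which is unitary. For $u,v$ with values in $\mathrm{Cl}^{m_0}$, set
\begin{gather*}
\mB u=\Omega^{-1}u_r+r^{-1}(\kappa-J)\gamma^{-1}\Omega^{-1}\Gamma u,\\
A\nabla u\cdot\conj{\nabla v}
=M_0(\Omega^{-1}u_t,\mB u)\cdot\conj{(\Omega^{-1}v_t,\mB v)}.
\end{gather*}
The matrix $(\kappa-J)\gamma^{-1}$ is triangular with unit diagonal. Thus $\mB$ is a
triangular first order system with bounded coefficients, and its diagonal entries
are Dirac operators up to pointwise unitary factors. Solving one row at a time with
Riesz transforms, we see that $\mB:\dot W^{1,q}\to L^q$ is invertible for
$1<q<\infty$, with consistent inverses. Therefore $A$ is strictly accretive. As
$-\divv d\nabla_x=\mB^*d_0\mB$, we also get $\mM(d)=[2,\infty)$.

Take $\mY\psi=(\psi_l\Omega_lY)_l$ and
$\varphi_l=r^\kappa\int_\Sp\langle v_l,\Omega_lY\rangle$. Then
$$
(\mB U)_l=r^{-\kappa}(\mG\psi)_lY,\qquad
\int_\Sp\langle(\mB v)_l,Y\rangle=r^{-\kappa}(\mG\varphi)_l,
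$$
and likewise for the $t$ derivatives. So $\iint A\nabla U\cdot\conj{\nabla v}$ is the
integral in \eqref{eq:model}.
\end{proof}

For $\frac\pi2<\alpha<\pi$, put
\begin{equation}\label{eq:tau}
\tau=e^{i\alpha},\qquad k=-2\cos\alpha\in(0,2),\qquad\text{so that }
\tau^2+k\tau+1=0.
\end{equation}
For real $\beta$, the function $\im(r+\tau t)^\beta$ then solves
$\psi_{tt}+k\psi_{tr}+\psi_{rr}=0$ and vanishes at $t=0$. We need a profile with
small positive degree $\beta$, but for such $\beta$ this function does not vanish at
$r=0$. Our remedy is to subtract its Hardy average in $r$. The resulting equation is
nonlocal, and we approximate it by a local system with auxiliary unknowns.

In the rest of this section, functions on $(0,\infty)$ are real valued, their
variable is $y$, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to $L^2(dy)$. Let
$\theta=y\frac d{dy}$. Let $V_0$ be the space of $g$ with $g(0)=0$ and $g'\in L^2$, in
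which $C_0^\infty$ is dense, and let $V=\{g\in V_0:g,\theta g\in L^2\}$. Hardy's
inequality gives $g/y\in L^2$ for $g\in V_0$.

\begin{lem}\label{lem:profile}
For $0<s\le\frac14$ there is $\eta>0$ with the following property. Let $J$ be a real
matrix of size $m_0\ge2$ with no eigenvalue on the line $\re z=\frac12$. Suppose that
the upper left entry $\rho(z)$ of $(z-J)^{-1}$ satisfies
\begin{equation}\label{eq:rho}
|(z-z^{-1})\rho(z)-1|\le\eta,\qquad\re z=\tfrac12.
\end{equation}
Then there are $M_0$, $\sigma\in(0,s)$ and a nonzero $G\in V^{m_0}$ such that
$t^\sigma G(r/t)$ is a profile.
\end{lem}

\begin{proof}
Fix $\alpha\in(\frac\pi{1+s},\pi)$ and take $\tau,k$ from \eqref{eq:tau}. Implicit
constants depend only on $s$ and $\alpha$, and $\eta\le\frac12$.

\emph{Step 1: the Hardy operator.} Let $\mH f(y)=\frac1y\int_0^yf$. The operator
$I-\mH$ is unitary on $L^2$ \cite{BHS}. It commutes with dilations, hence with
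$\theta$. For $g\in V$ put
$$
\ell(g)=\int_0^\infty g\,\frac{dy}y,\qquad
\mT g=g'-\mH(g/y)=(I-\mH)(g'+g/y).
$$
Integration by parts gives $\|\mT g\|^2=\|g'\|^2+2\|g/y\|^2$. Therefore
\begin{equation}\label{eq:ell}
|\ell(g)|\le\|\mT g\|+\|g\|,\qquad\text{and also}\qquad
\langle g,\mT g\rangle=-\langle g,\mH(g/y)\rangle=-\tfrac12\ell(g)^2.
\end{equation}
The function $F=(I-\mH^*)g$, that is $F(y)=g(y)-\int_y^\infty g(\xi)\frac{d\xi}\xi$,
satisfies
\begin{equation}\label{eq:F}
g=(I-\mH)F,\qquad\mT g=(I-\mH)F',\qquad F(0)=-\ell(g).
\end{equation}

Split $G\in V_0^{m_0}$ as $(g,\chi)$ and $\mG G=G'-JG/y$ as $(\mG_1G,\mG_2G)$, with
scalar first entries. Write $G$ as a superposition of the powers $y^z$,
$\re z=\frac12$, with Mellin coefficient $\hat G(z)$. Under Plancherel's theorem, the
functions $G/y$, $G'$, $\mG G$, $\mT g$ correspond to $\hat G$, $z\hat G$,
$(z-J)\hat G$, $(z-z^{-1})\hat g$. Hence $\mG:V_0^{m_0}\to L^2$ is invertible. By
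\eqref{eq:rho}, there is $K=K(J,\eta)>0$ such that
\begin{equation}\label{eq:TG}
\|\mT g-\mG_1G\|\le\eta\big(\|\mG_1G\|+K^{1/2}\|\mG_2G\|\big).
\end{equation}

\emph{Step 2: reduction to a scalar equation.} With $\ep>0$ to be chosen, let
$$
a_0=\diag(1,\ep,\dots,\ep),\quad c_0=\diag(k,0,\dots,0),\quad
d_0=\diag(1,K,\dots,K).
$$
Since $k<2$, the Hermitian part of $M_0$ is positive definite. On $V^{m_0}$ define
$$
\fb_\sigma(G,H)=\langle a_0(\theta-\sigma)G,(\theta+\sigma)H\rangle
+\langle c_0(\sigma-\theta)G+d_0\mG G,\mG H\rangle .
$$
For $\psi=t^\sigma G(r/t)$ and real $\varphi$, the substitution $r=ty$ turns the
integral in \eqref{eq:model} into $\fb_\sigma(G,H)$, where
$H(y)=\int_0^\infty t^{\sigma-1}\varphi(t,ty)\,dt$. So we seek $G\ne0$ with
$\fb_\sigma(G,\cdot)=0$.

The operator $\Theta=\theta+\frac12$ is skew-symmetric. We give $V^{m_0}$ the Hilbert
norm
$$
\|G\|_*^2=\langle a_0\Theta G,\Theta G\rangle+\langle a_0G,G\rangle
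+\langle d_0\mG G,\mG G\rangle,
$$
and compute
\begin{align*}
\fb_\sigma(G,G)={}&\langle a_0\Theta G,\Theta G\rangle
+(\tfrac14-\sigma^2)\langle a_0G,G\rangle+\langle d_0\mG G,\mG G\rangle\\
&-k\langle\Theta g,\mG_1G\rangle+k(\sigma+\tfrac12)\langle g,\mG_1G\rangle .
\end{align*}
Let $0\le\sigma\le s$. The fourth term is absorbed by the first and third, as $k<2$.
By \eqref{eq:ell} and \eqref{eq:TG}, the last term is at least
$-\frac34\ell(g)^2-3\eta\|G\|_*^2$. Thus, for small $\eta$,
$$
\fb_\sigma(G,G)+\ell(g)^2\gtrsim\|G\|_*^2,\qquad|\ell(g)|\lesssim\|G\|_* .
$$
The Lax--Milgram lemma gives a unique $G_\sigma=(g_\sigma,\chi_\sigma)$ such that
\begin{equation}\label{eq:LM}
\fb_\sigma(G_\sigma,H)=(1-\phi(\sigma))\,\ell(h),\qquad\phi(\sigma):=\ell(g_\sigma),
\end{equation}
for all $H\in V^{m_0}$, where $h$ is the first component of $H$. Moreover
$0<\|G_\sigma\|_*\lesssim1$, and $\phi$ is positive and continuous on $[0,s]$. It
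remains to find $\sigma\in(0,s)$ with $\phi(\sigma)=1$. By the positivity of $M_0$,
$$(1-\phi(0))\phi(0)=\fb_0(G_0,G_0)>0,$$
so $\phi(0)<1$.

\emph{Step 3: $\phi(s)>1$.} Let $Z(y)=\im(y+\tau)^{-s}$ and $h=(I-\mH)Z$. The function
$Z$ is smooth on $[0,\infty)$, and $Z$, $\theta Z$ are $O(y^{-1-s})$ at infinity. So
$h\in V$, and \eqref{eq:F} holds for the pair $h,Z$. By the choice of $\alpha$,
$$
\ell(h)=-Z(0)=\sin(s\alpha)>0,\qquad Z'(0)=s\sin((1+s)\alpha)<0.
$$
The element of $V_0^{m_0}$ with Mellin coefficient
$(z-J)^{-1}(\hat h/\rho,0,\dots,0)$ has first component $h$. Its image under $\mG_2$
is zero, and by \eqref{eq:rho} its image under $\mG_1$ is within $2\eta\|\mT h\|$ of
$\mT h$. Approximating its other components by $C_0^\infty$ functions, we find
$H=(h,\xi)\in V^{m_0}$, independent of $\ep$, with
$$\|\mG_1H-\mT h\|+K^{1/2}\|\mG_2H\|\lesssim\eta.$$
Now fix $\ep$ so that $\ep^{1/2}\|(\theta+s)\xi\|\le\eta$. Let $g=g_s$, with $F$ as in
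\eqref{eq:F}. Using \eqref{eq:TG} and then the unitarity of $I-\mH$, we get
\begin{align*}
\fb_s(G_s,H)&=\langle(\theta-s)g,(\theta+s)h\rangle
+\langle k(s-\theta)g+\mT g,\mT h\rangle+O(\eta)\\
&=\langle(\theta-s)F,(\theta+s)Z\rangle
+\langle k(s-\theta)F+F',Z'\rangle+O(\eta).
\end{align*}
The equation satisfied by $t^{-s}Z(r/t)=\im(r+\tau t)^{-s}$ says that
$$(\theta+s+1)(\theta+s)Z-k(\theta+s+1)Z'+Z''=0.$$
Integration by parts therefore leaves only the boundary term
$-F(0)Z'(0)=\phi(s)Z'(0)$. Comparing with \eqref{eq:LM}, we obtain
$$
(1-\phi(s))\sin(s\alpha)+\phi(s)|Z'(0)|=O(\eta).
$$
If $0<\phi(s)\le1$, the left side is at least $\min(\sin(s\alpha),|Z'(0)|)$, which is
impossible for small $\eta$. Hence $\phi(s)>1$, and the intermediate value theorem
completes the proof.
\end{proof}

\begin{lem}\label{lem:J}
For every $\eta>0$, each case of Lemma \ref{lem:lift} contains a matrix $J$ which
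satisfies the hypotheses of Lemma \ref{lem:profile}.
\end{lem}

\begin{proof}
In case (1) take $J=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$, for
which $\rho(z)=z/(z^2-1)$. In case (2) let
$$
\rho(z)=\frac z{z^2-1}\Big(1-\Big(\frac\kappa{\kappa+1-z}\Big)^l\Big)
\Big(1-\Big(\frac\kappa{\kappa+1+z}\Big)^l\Big).
$$
As $|\kappa+1\pm z|\ge\kappa+\frac12$ on the line, \eqref{eq:rho} holds for large
integers $l$. The only poles of $\rho$ are $\pm(\kappa+1)$. By partial fractions,
$\rho(z)=\xi\cdot(z-J)^{-1}\xi'$, where $J$ is a direct sum of Jordan blocks with
these eigenvalues and $\xi,\xi'$ are real vectors. We have
$\xi\cdot\xi'=\lim_{z\to\infty}z\rho(z)=1$. Now write $J$ in a basis made of $\xi'$
followed by a basis of $\xi^\perp$.
\end{proof}

\section{Counterexamples}

\begin{thm}\label{thm:sharp}
Let $n\ge2$ and $|\frac1p-\frac12|>\frac1{2n}$. There is a lower-triangular $A$,
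smooth and homogeneous of degree $0$ on $\R^n\setminus\{0\}$, such that $(D)_p$ and
$(N)_p$ for $A$, and $(R)_{p'}$ for $A^*$, all fail to be well-posed. If $p<2$, one
can take $m=1$. If $p>2$, one can take $m=2$; with a larger $m$, one can instead
arrange that $\mM(d)=[2,\infty)$.
\end{thm}

\begin{proof}
Well-posedness of $(D)_p$ implies
\begin{equation}\label{eq:c1}
\|\tN Pf\|_p\lesssim\|f\|_p,\qquad f\in L^2\cap L^p.
\end{equation}
So does that of $(N)_p$, by Lemma \ref{lem:dt}\,(1). By \eqref{eq:KP} and duality,
well-posedness of $(R)_{p'}$ for $A^*$ implies
\begin{equation}\label{eq:c2}
\|\Lambda_Af\|_{\dot W^{-1,p}}\lesssim\|f\|_p,\qquad f\in L^2\cap L^p.
\end{equation}
We find $A$ for which both inequalities are false.

Suppose first that $p<\frac{2n}{n+1}$. Choose $\sigma\in(0,1)$ with
$\beta:=\kappa+1+\sigma<n/p$, and take $\alpha=\frac\pi{1+\sigma}$ in \eqref{eq:tau}.
The function $\psi=\im(r+\tau t)^{-1-\sigma}$ is smooth on the closed quadrant away
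from the corner, and vanishes on both sides. It is thus a profile for $J=0$ and
$M_0=\left[\begin{smallmatrix}1&0\\k&1\end{smallmatrix}\right]$. Lemma
\ref{lem:lift}\,(1) gives a scalar equation with $a=1$ and a solution $U$,
homogeneous of degree $-\beta$. For $x\ne0$,
$$
U(0,x)=0,\qquad U_t(0,x)=-(1+\sigma)(\sin\alpha)\,r^{-\beta-1}(\omega_1+i\omega_2).
$$
Choose $\lambda_1,\dots,\lambda_{n+1}$ with $\sum\lambda_j=1$ and
$\sum\lambda_jj^l=0$ for $1\le l\le n$. Then $u=\sum\lambda_jU(j+\cdot)$ is an energy
solution. Let $f$ be its trace. Taylor's formula in $t$ gives
\begin{equation}\label{eq:taylor}
|f(x)|+|\nabla_xf(x)|+|\Lambda_Af(x)-U_t(0,x)|\lesssim|x|^{-n-1},\qquad|x|\ge1.
\end{equation}
In particular $f,\nabla_xf\in L^1\cap L^2$. Let $u^R(t,x)=R^\beta u(Rt,Rx)$. As
$R\to\infty$, $u^R\to U$ smoothly on compact subsets of $\{t\ge0,\ x\ne0\}$. On the
other hand,
$$
\|\tN u^R\|_p=R^{\beta-n/p}\|\tN Pf\|_p,\qquad
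\|\pd_tu^R(0)\|_{\dot W^{-1,p}}=R^{\beta-n/p}\|\Lambda_Af\|_{\dot W^{-1,p}}.
$$
So \eqref{eq:c1} would force $U=0$, and \eqref{eq:c2} would force $U_t(0,x)=0$ for
$x\ne0$. Both are false.

Suppose now that $p>\frac{2n}{n-1}$. Choose $q\in(2,p)$ with
$s:=\kappa-n/q\in(0,\frac14]$. Then $H^1(\R^n)\subset L^q$, and $q'\in I_{A^*}$ for
every $A$. By interpolation with the exponent $2$ and Theorem \ref{thm:AS}\,(2),
either of \eqref{eq:c1}, \eqref{eq:c2} implies that $\tN Pf\in L^q$ for all
$f\in H^1(\R^n)$.

Lemmas \ref{lem:lift}--\ref{lem:J} give $A$, with $m=2$ or with $\mM(d)=[2,\infty)$,
and a nonzero solution $U=r^{-\kappa}t^\sigma\mY(\omega)G(r/t)$ with $0<\sigma<s$ and
$G\in V^{m_0}$. By homogeneity,
$$
\|U(t)\|_2\lesssim t^{\sigma+1/2},\qquad\|\nabla U(t)\|_2\lesssim t^{\sigma-1/2},
\qquad\|\nabla U_t(t)\|_2\lesssim t^{\sigma-3/2},
$$
where the last norm is finite by Caccioppoli's inequality. Using the second bound
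for $t<1$ and the third for $t>1$, we see that $U(1+\cdot)-U$ is an energy solution.
By the first bound its trace is $f=U(1)\in H^1(\R^n)$. Thus $U=U(1+\cdot)-Pf$, and
$U(1+t)$ is bounded in $L^q$ for $0\le t\le1$. If $\tN Pf\in L^q$, H\"older's
inequality and \eqref{eq:elem} give
$$
\Big(\fint_{W(t,tx)}|U|^2\Big)^{1/2}\lesssim t^{-n/q}=t^{s-\kappa},\qquad
0<t<\tfrac12,\quad x\in\R^n.
$$
For a suitable $x$, the left side is a positive multiple of $t^{\sigma-\kappa}$. This
contradicts $\sigma<s$.
\end{proof}

\begin{cor}
Let $n\ge1$ and $1<p<\infty$. Then $(D)_p$ is well-posed for all lower-triangular
systems if and only if \eqref{eq:range} holds. The same is true of $(R)_p$ for
upper-triangular systems. The problem $(N)_p$ is well-posed for all lower-triangular
systems if and only if $n=1$ or $\frac{2n}{n+1}\le p\le2$.
\end{cor}

\begin{proof}
It only remains to exclude $p>2$ for $(N)_p$ when $n\ge2$. The planar example of
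\cite{Me}, with dummy variables added, gives a real symmetric $d$ and a locally
bounded solution of $\divv d\nabla_xf=0$ whose gradient is in $L^s_{loc}$ exactly for
$s<p$. Multiplying it by a cutoff function shows that $p\notin\mM(d)$. Now apply
Theorem \ref{thm:neu} to $A=A^\flat=\diag(1,d)$, for which $q_0=\infty$.
\end{proof}

We end with the other half of the Rellich inequality,
\begin{equation}\label{eq:half}
\|\Lambda_Af\|_p\lesssim\|\nabla_xf\|_p,\qquad f\in\dot H^{1/2}.
\end{equation}

\begin{thm}\label{thm:half}
Let $n\ge1$ and $1<p_0<\infty$. There is $k\in(0,2)$ such that \eqref{eq:half} fails
for all $p\ge p_0$ for the real lower-triangular equation with $a=1$, $d=I$ and
$c=(k\sgn x_1,0,\dots,0)^T$. For $p_0=2$ one can take $k=1$. If $n\ge4$, there is a
lower-triangular system with $m=2$ for which \eqref{eq:half} fails for every
$p\in(1,\infty)$.
\end{thm}

\begin{proof}
Let $\sigma=1-1/p_0$ and take $\alpha=\frac\pi{1+\sigma}$ in \eqref{eq:tau}. For
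$p_0=2$ this gives $k=1$. Suppose first that $n=1$, and let
$U=\im(|x|+\tau t)^\sigma$. It solves the equation for $x\ne0$. The flux $cU_t+U_x$ is
odd in $x$, and its limit at $x=0^+$ is
$$
\sigma t^{\sigma-1}\im\big((k\tau+1)\tau^{\sigma-1}\big)
=-\sigma t^{\sigma-1}\im\tau^{\sigma+1}=0.
$$
So $U$ is a weak solution. The second difference $u=U(2+\cdot)-2U(1+\cdot)+U$ belongs
to $H^1(\R^2_+)$, and its trace $f$ satisfies $f,f'\in L^1\cap L^\infty$. Its conormal
derivative $g$ is $\sigma(\sin\alpha)|x|^{\sigma-1}$ plus a bounded function. Hence
$g\notin L^p$ for $p\ge p_0$.

For $n\ge2$, write $x=(x_1,x')$ and $\zeta_R(x')=\zeta(x'/R)$, with
$0\ne\zeta\in C_0^\infty(\R^{n-1})$. For test functions $\Phi$,
$$
\iint A\nabla(u\zeta_R)\cdot\conj{\nabla\Phi}=-\langle g\zeta_R,\Phi(0)\rangle
+\iint u\nabla_{x'}\zeta_R\cdot\conj{\nabla_{x'}\Phi}.
$$
By the Lax--Milgram estimate,
$\|\Lambda_A(f\zeta_R)-g\zeta_R\|_{\dot H^{-1/2}}\lesssim\|u\nabla_{x'}\zeta_R\|_2
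\lesssim R^{(n-3)/2}$. Suppose that \eqref{eq:half} holds. Test $\Lambda_A(f\zeta_R)$
against $\phi(x_1)\zeta_R$ with $\phi\in C_0^\infty(\R)$, whose $\dot H^{1/2}$ norm is
$O(R^{(n-1)/2})$. Dividing by $R^{n-1}$ and letting $R\to\infty$ gives
$|\langle g,\phi\rangle|\lesssim\|f'\|_p\|\phi\|_{p'}$, which is false for $p\ge p_0$.

Finally let $n\ge4$. Take the scalar equation from the proof of Theorem
\ref{thm:sharp} with $\sigma=\frac14$, so that $p_0:=n/(\beta+1)>1$. In
\eqref{eq:taylor} we have $\nabla_xf\in L^1\cap L^2$, while $\Lambda_Af\notin L^p$ for
$p\le p_0$. Since $p_0<2$, \eqref{eq:half} fails for $1<p\le p_0$. The direct sum of
this equation and the real one above fails it for every $p$.
\end{proof}

\begin{rem}
Three points are not settled here. Our examples with $p>\frac{2n}{n-1}$ in Theorem
\ref{thm:sharp} need $m\ge2$, and we do not know whether a single complex equation
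can serve. The converse in Theorem \ref{thm:neu} uses both half-spaces. Lastly, the
counterexamples concern energy solutions. They do not rule out well-posedness by
other solutions, a phenomenon known from \cite{Ax}.
\end{rem}

\end{document}
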